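\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Morse}{Morse}
\DeclareMathOperator{\sMorse}{stableMorse}
\DeclareMathOperator{\rMorse}{ringMorse}

\begin{document}

\title[Reeb chords beyond the stable Morse number]{A lower bound for the number of Reeb chords beyond the stable Morse number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset P\times\R$ be a closed chord-generic Legendrian submanifold with an exact Lagrangian filling $L$. Dimitroglou Rizell and Golovko bounded the number of Reeb chords from below by the stable Morse number of $L$, when $L$ is spin and has vanishing Maslov class. We prove a stronger bound, which uses the multiplication in the group ring of $L$. Its new part needs neither assumption, and it is arbitrarily large for fillings whose stable Morse number is at most nine. We also show that the stable Morse number is attained for every manifold $L$ of dimension at least ten whose boundary is connected and has the same fundamental group as $L$ under the inclusion. In particular, the Morse number of the filling is not a lower bound.
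\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Inequalities of Arnold type come in three strengths, according to whether the bound is the sum of the Betti numbers, the stable Morse number, or the Morse number. Consider the Reeb chords on a Legendrian submanifold with an exact Lagrangian filling $L$. The bound by the Betti numbers of $L$ follows from Seidel's isomorphism \cite{Ekh,DR2}. The bound by the stable Morse number was proved by Dimitroglou Rizell and Golovko \cite{DRG}, for spin fillings with vanishing Maslov class.

Stable Morse bounds have since been obtained in other settings, for instance by P\"oder Balkest\aa hl \cite{Pod} and Fredrich \cite{Fre}. For Hamiltonian fixed points on general closed symplectic manifolds, there are now counterexamples to both the Morse and the stable Morse bound \cite{OA1,OA2}.

Two questions about Reeb chords remain. Is the stable Morse number the best bound that the diffeomorphism type of the filling can give? Is the Morse number a bound? We answer both in the negative. The stable Morse number is all that the simple homotopy type of a chain complex can detect. Reeb chords, however, also generate an algebra, and a ring may need many more generators than its associated chain complexes do.

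\subsection{Results}
Throughout, $(P,d\theta)$ is a Liouville manifold of dimension $2n$, and $\Lambda\subset(P\times\R,\alpha:=dz+\theta)$ is a closed chord-generic Legendrian submanifold. By a \emph{filling} we mean a connected exact Lagrangian filling $L\subset(\R\times P\times\R,d(e^t\alpha))$. In topological statements we identify $L$ with its compact part. We write $\Q(\Lambda)$ for the set of Reeb chords, and $\Q_j(\Lambda)$ for those of degree $\operatorname{CZ}-1=j$ modulo the Maslov number $\mu_L$. The coefficient ring $R$ is $\Z_2$, and it may also be taken to be $\Z$ when $L$ is spin.

Choose base points $x_1,\dots,x_l$, one on each component of $\Lambda$. Put
\[\pi:=\pi_1(L),\qquad \Gamma:=\pi_1(L/\{x_1,\dots,x_l\}),\]
and let $G\subset\Gamma$ be generated by the images of the groups $\pi_1(\Lambda,x_i)$. For connected $\Lambda$ we simply have $\Gamma=\pi$.

Call a family of elements of $R[\Gamma]$ \emph{determining} if any two unital ring homomorphisms $R[\Gamma]\to T$ that agree on $G$ and on the family are equal. Let $e_R(L)$ be the least size of such a family, and put $e(L):=e_\Z(L)$.

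\begin{thm}\label{thm:main}
For every filling $L$ of $\Lambda$ there is a determining family $u_c\in R[\Gamma]$ indexed by the chords $c\in\Q_0(\Lambda)$. In particular,
\[|\Q_0(\Lambda)|\ge e_R(L).\]
\end{thm}

The $u_c$ are the values of the augmentation induced by the filling. No assumption is made on the Maslov class, and for $R=\Z_2$ the filling need not be spin.

Define $\rMorse(L)$ to be the least rank of a based $\Z[\pi]$-complex that is simple homotopy equivalent to the Morse complex of $L$ and has at least $e(L)$ generators in degree $n$. Without the last condition one gets the stable Morse number. Since $\Gamma$ is generated by $G$ and one element for each critical point of index $n$, we have
\[\sMorse(L)\le\rMorse(L)\le\Morse(L).\]
As in \cite{DRG}, $d(\pi)$ denotes the least number of generators of $\pi$, and $\delta(\pi)$ that of its augmentation ideal as a $\Z[\pi]$-module.

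\begin{cor}\label{cor:main}
Let $L$ be a filling of $\Lambda$.
\begin{itemize}
\item[(i)] For a finite $R$-algebra $T$, at most $|T|^{|\Q_0(\Lambda)|}$ homomorphisms $\Gamma\to T^\times$ have a given restriction to $G$.
\item[(ii)] If $L$ is spin and $\mu_L=0$, then $|\Q(\Lambda)|\ge\rMorse(L)$.
\item[(iii)] If, in addition to the assumptions of (ii), $\Lambda$ is connected and $\pi$ is finite, then
\[|\Q(\Lambda)|\ge\sMorse(L)+2\big(e(L)-\delta(\pi)-2\big).\]
\end{itemize}
\end{cor}

These statements are proved in Section \ref{sec:main}. The gain over \cite[Corollary 1.2]{DRG} is not bounded by any function of the stable Morse number, even for Legendrian spheres of a fixed dimension.

\begin{thm}\label{thm:gap}
For $n\ge7$ and $k\ge2$ there is an integral homology ball $L_k$ with boundary $S^n$ such that:
\begin{itemize}
\item[(i)] $\sMorse(L_k)\le9$;
\item[(ii)] some Legendrian sphere in $\R^{2n+1}$ has a filling diffeomorphic to $L_k$;
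\item[(iii)] every $\Lambda$, in any $P\times\R$, with a filling diffeomorphic to $L_k$ has at least $\frac18\log_2k$ Reeb chords.
\end{itemize}
\end{thm}

The improvement comes from the difference between the fundamental groups of $\Lambda$ and $L$. When there is no difference, we determine the optimal bound.

\begin{thm}\label{thm:sharp}
Let $W$ be a compact connected manifold of dimension $n+1\ge10$, with non-empty connected boundary, such that $\pi_1(\partial W)\to\pi_1(W)$ is an isomorphism. There are a subcritical Weinstein manifold $P$ and a Legendrian submanifold $\Lambda\subset P\times\R$, with a filling diffeomorphic to $W$ and of vanishing Maslov class, for which
\[|\Q(\Lambda)|=\sMorse(W)=\rMorse(W).\]
If $W$ is orientable and $TW\otimes\C$ is trivial, one can take $P=\C^n$.
\end{thm}

For spin $W$, this number is therefore the exact minimum among fillings of vanishing Maslov class. The proof occupies Section \ref{sec:sharp}.

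\begin{cor}\label{cor:morse}
For every $n\ge9$ there are Legendrian homology spheres in $\R^{2n+1}$ with at most five Reeb chords that have spin fillings of vanishing Maslov class and arbitrarily large Morse number.
\end{cor}

The inequality of Theorem \ref{thm:main} is also attained in cases where it is far stronger than the linear estimate $|\Q_0(\Lambda)|\ge\delta(\pi)$, which \cite[Theorem 1.1]{DRG} gives for simply connected $\Lambda$.

\begin{thm}\label{thm:zero}
Let $n\ge4$. For every finite group $\pi$ there is a simply connected $\Lambda\subset\R^{2n+1}$ with a spin filling $L$ such that $\mu_L=0$, $\pi_1(L)\cong\pi$, and $|\Q_0(\Lambda)|=d(\pi)$. For every $d\ge2$ the group can be chosen so that
\[|\Q_0(\Lambda)|=e(L)=d,\qquad \delta(\pi)\le2.\]
\end{thm}

Theorems \ref{thm:gap} and \ref{thm:zero} and Corollary \ref{cor:morse} are proved in Section \ref{sec:examples}.

\begin{rem}
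We do not determine the minimal number of Reeb chords for fillings outside the class of Theorem \ref{thm:sharp}. Nor do we know whether $|\Q_0(\Lambda)|\ge d(\pi)$ holds for every simply connected $\Lambda$.
\end{rem}

\subsection{Previous results on the fundamental group of a filling}
The closest predecessor of Theorem \ref{thm:main} is \cite[Theorem 1.11]{CDGG}, due to Chantraine, Dimitroglou Rizell, Ghiggini and Golovko. It implies that a graded filling of a simply connected Legendrian submanifold without chords of degree zero is simply connected.

The underlying principle is that morphisms between augmentations coming from a filling are computed on the filling. Versions of it appear in \cite[Proposition 5.7]{NRSSZ} and \cite{EL}. Sylvan's theorem that Viterbo restriction is a homological epimorphism \cite{Syl} is in the same spirit. We need a version with base points and arbitrary non-commutative coefficients. We derive it from the wrapping used in \cite{DRG} and the neck stretching used in \cite{Ekh,CDGG}.

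Powers of perfect groups have $\delta$ much smaller than $d$, as was found by Cossey, Gruenberg and Kov\'acs \cite{CGK}. Damian \cite{Dam} used such groups to separate the Morse number from the stable Morse number. Our constructions rely on Legendrian ambient surgery \cite{DR1}; see also \cite{BST}. The local argument in Section \ref{sec:swap} is related to the stable intersection numbers of \cite{EG} and \cite[Theorem 1.3]{DRG}.

\section{Preliminaries}

\subsection{Tools from symplectic and contact topology}
Put $r:=e^t$. The symplectisation of $J^1V$ is identified with $T^*(\R_{>0}\times V)$ so that the graph of the differential of $F(r,q)$ is
\begin{equation}\label{eq:graph}
\{z=\partial_rF,\ p=r^{-1}\partial_qF\}.
\end{equation}
On this graph $e^t\alpha$ has the primitive $r\partial_rF-F$. A Legendrian isotopy induces a Lagrangian concordance \cite{EG}, so it preserves the existence of a filling of a given diffeomorphism type.

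Let $S\subset\Lambda$ be a $(j-1)$-sphere, disjoint from the endpoints of the chords, with a normal framing $v_0,\dots,v_{n-j}$. An \emph{isotropic surgery disc} for $S$ is an embedded isotropic $j$-disc $D$ with $D\cap\Lambda=\partial D=S$. It is required to leave $\Lambda$ in the direction symplectically dual to $v_0$, and to carry a Lagrangian frame of its symplectic normal bundle that extends $v_1,\dots,v_{n-j}$.

\begin{fact}[\cite{DR1}]\label{fact:surgery}
Such a disc gives a Legendrian submanifold $\Lambda_S$, arbitrarily close to $\Lambda\cup D$, and an exact Lagrangian cobordism from $\Lambda$ to $\Lambda_S$ which is a $j$-handle attached along $S$. If no Reeb chord on $\Lambda\cup D$ has an endpoint on $D$, then $\Lambda_S$ has exactly one new chord. It is transverse and of degree $n-j$.
\end{fact}

For $j=n$ the construction replaces $D$ by two nearby sheets. A transverse chord between $\Lambda$ and the interior of $D$ then gives two further chords.

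A collar of the required disc always exists near $S$. The standard frame of $D^j$ and the vectors $v_1,\dots,v_{n-j}$ define a complex trivialisation $\tau_S$ of $TP$ along this collar. We use three standard h-principles.

\begin{fact}\label{fact:h}\leavevmode
\begin{itemize}
\item[(i)] (Gromov; see \cite[Chapter 7]{CE}.) If $j<n$ and $S$ bounds a singular disc over which $\tau_S$ extends, then these data are homotopic, relative to the boundary, to an isotropic surgery disc. Generically, the interior of this disc projects to an embedding in $P$ that misses the projection of any given Legendrian submanifold.
\item[(ii)] (\cite[Theorem 13.1]{CE}.) Attach a smooth handle of index less than $n$ to a Weinstein domain of dimension $2n\ge6$. Any extension of the almost complex structure over the handle is realised, up to homotopy, by a Weinstein handle.
\item[(iii)] (See \cite[Section 6]{EM}.) Given a subcritical Weinstein domain $(P_0,\theta)$ of dimension $2n\ge6$ and a complex trivialisation of $TP_0$, there is an embedding $\iota\colon P_0\to\C^n$ inducing this trivialisation up to homotopy, such that $\iota^*\theta_0-\epsilon\theta$ is exact for some $\epsilon>0$. Here $\theta_0$ is the standard Liouville form.
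\end{itemize}
\end{fact}

\subsection{Floer homology with coefficients twisted on both sides}
Let $L_0$ and $L_1$ be transverse fillings that are disjoint at infinity and obtained from $L$ by isotopies. We use the Floer complex of \cite[Section 2.2]{DRG}, but record the homotopy classes of both sides of a strip.

Connect each intersection point to a base point by a path in $L_0$, and also by a path in $L_1$. Let $CF(L_0,L_1)$ be the free $R[\Gamma]$-bimodule on $L_0\cap L_1$. A rigid strip from $p$ to $q$ contributes $\pm g_0\,q\,g_1^{-1}$ to $\partial p$. Here $g_i\in\Gamma$ is the class of its side on $L_i$, traversed from $p$ to $q$ and closed up by the chosen paths.

These weights are locally constant on the moduli spaces and multiplicative under gluing. Hence the usual proofs of $\partial^2=0$ and of invariance by continuation apply. Our convention is that $\partial$ decreases the action.

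\begin{lem}\label{lem:cont}
Let $(L_0^s,L_1^s)$, $s\in[0,1]$, be obtained by compactly supported Hamiltonian isotopies, and be transverse for $s=0,1$. Let $p_1,\dots,p_l$ be intersection points that vary continuously and are transverse for every $s$. Suppose that, for every $s$, they have a common action which no other intersection point has. Let $C^s$ be the subcomplex generated by the points of smaller action. For any regular almost complex structures, there is a homotopy equivalence $C^0\to C^1$ that takes $[\partial p_i]$ to $[\partial p_i]$ for every $i$.
\end{lem}

\begin{proof}
Normalise the action of the $p_i$ to be zero. By compactness, there is an $\eta>0$ such that no other intersection point has action in $[-\eta,\eta]$, for any $s$. Cut the isotopy into short pieces. At their ends, achieve transversality by a small perturbation away from the $p_i$, and use regular almost complex structures close to a fixed one. A change of almost complex structure is treated as a piece on which the isotopy is constant.

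On a short piece, the continuation maps in both directions raise the action by less than $\eta$. So do the homotopies between their compositions and the identity. The continuation map $\kappa$ therefore restricts to a homotopy equivalence of the subcomplexes, and $\kappa(p_i)$ involves no generator of positive action.

A continuation strip from $p_i$ to $p_j$ has arbitrarily small energy, so it is close to a constant strip. Constant strips are regular. Hence there is exactly one such strip if $i=j$, and none otherwise. Thus $\kappa(p_i)=p_i+b_i$ with $b_i$ in the subcomplex, and $\kappa(\partial p_i)=\partial p_i+\partial b_i$.
\end{proof}

\subsection{Simple homotopy theory and the stable Morse number}
Morse functions on a compact manifold $W$ are required to increase towards the boundary. The number $\sMorse(W)$ is defined using Morse functions on $W\times\R^k$ that are almost quadratic at infinity \cite[Section 2.3]{DRG}. In this subsection, complexes are finite, free, based and $\Z$-graded over $\Z[\pi_1(W)]$.

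\begin{fact}[{\cite[Section 2]{Dam}, \cite[Proposition 2.9]{DRG}}]\label{fact:damian}
The number $\sMorse(W)$ is the least total rank of a complex that is simple homotopy equivalent to the Morse complex of $W$.
\end{fact}

Suppose that $E_j$ is the lowest non-zero module of a complex and that $H_j(E)=0$. Using a section of $E_{j+1}\to E_j$ as the new differential, we may move $E_j$ to degree $j+2$. This \emph{folding} preserves the total rank and the simple homotopy type. There is a dual operation in the top degree.

The next lemma is a relative form of the proof of the s-cobordism theorem; compare \cite{Mil,Wal,Dam}.

\begin{lem}\label{lem:handles}
Let $N^m$, $m\ge6$, be obtained from $Y\times[0,1]$ by attaching finitely many handles with indices in $[a,b]$, where $2\le a<b$. Assume that $Y$ is connected, possibly non-compact, and that $\pi_1(Y)\to\pi_1(N)$ is an isomorphism. Let $E$ be a complex in degrees $[a,b]$ that is simple homotopy equivalent to the handle complex $C$.

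After births, slides and cancellations, there are exactly $\rank E_j$ handles of each index $j\le m-4$, and the remaining handles span a complex that is simple homotopy equivalent to $E_{\ge m-3}$. If $b\le m-3$, there are exactly $\rank E_j$ handles of index $j$ for every $j$.
\end{lem}

\begin{proof}
Call a complex \emph{trivial} if it is a sum of two-term complexes whose differential is the identity. Add to $C$ the trivial complexes $E_j\to E_j$ in degrees $j$ and $j-1$, for $a<j\le b$. The simple equivalence $C\to E$ then extends to a surjection. Its kernel is contractible, so the surjection splits, and the modules of cycles of the kernel are stably free. After further stabilisation we obtain a chain isomorphism
\[C\oplus K\cong E\oplus K',\]
where $K$ and $K'$ are trivial and lie in degrees $[a,b]$.

The matrices $A_j$ of this isomorphism satisfy $\sum(-1)^j[A_j]=0$ in the Whitehead group. For $j=a,\dots,b-1$ in turn, add to both sides a trivial complex in degrees $j+1$ and $j$, mapped to itself by the inverse of the current matrix $A_j$. Now every $[A_j]$ vanishes. After one more stabilisation, each $A_j$ is a product of elementary matrices and diagonal matrices with entries in $\pm\pi_1(N)$.

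Realise by births the summands of $K$ whose lower degree is at most $m-3$. Realise the $A_j$ with $j\le m-3$ by handle slides and by changes of lifts and orientations. Finally, use the Whitney trick to cancel the summands of $K'$ whose lower degree $j$ is at most $m-4$. The trick applies also for $j=2$, since the complement of the belt spheres has fundamental group $\pi_1(Y)=\pi_1(N)$.

The moves that we have not realised take place in degrees at least $m-2$, and do not affect the simple homotopy type of the remaining part. If $b\le m-3$, all the moves are realised and all of $K'$ is cancelled.
\end{proof}

\subsection{Algebraic background on finite groups}
For a module $M$ over a group algebra, write $h^i(M)$ for the dimension of the $i$-th cohomology of the group with coefficients in $M$.

\begin{thm}[{Swan \cite[Theorem 5.1]{Swa}}]\label{thm:swan}
Let $\pi$ be a finite group whose cohomology is not periodic. The module $\Z$ has a free $\Z[\pi]$-resolution with ranks $f_0,f_1,\dots$ if
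\[(f_i-f_{i-1}+\cdots)\dim M\ge h^i(M)-h^{i-1}(M)+\cdots\]
for all $i$, all primes $p$ dividing $|\pi|$, and all simple $\F_p[\pi]$-modules $M$.
\end{thm}

\begin{lem}\label{lem:power}
Let $A$ be a non-trivial finite perfect group generated by two elements, and let $\pi=A^k$ with $k\ge2$. Then $\delta(\pi)\le2$. If $A$ has a presentation with two generators and two relations, there is an exact sequence
\[\Z[\pi]^2\to\Z[\pi]^2\to\Z[\pi]\to\Z\to0.\]
\end{lem}

\begin{proof}
The group $\pi$ contains $\Z_p^2$ for some prime $p$, so its cohomology is not periodic. It suffices to check Swan's inequalities over $\overline{\F}_p$, where a simple module is a tensor product $M=M_1\otimes\dots\otimes M_k$ of simple $A$-modules.

For $A$, the trivial module has $h^1=0$, while a non-trivial simple module has $h^0=0$ and $h^1\le\dim M_i$. A presentation with two relations gives, in addition, $h^2-h^1+h^0\le\dim M_i$. In that case the trivial module has $h^2=0$.

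Now apply the K\"unneth formula. If at most one $M_i$ is non-trivial, the numbers $h^j(M)$ in the degrees just considered are those of a single factor. Otherwise $h^0(M)=h^1(M)=0$ and $h^2(M)\le\dim M$. Theorem \ref{thm:swan} thus applies to ranks beginning with $1,2$, respectively $1,2,2$, provided that the later ranks grow fast enough.
\end{proof}

For finite $\pi$, the ring $\Z[\pi]$ has stable rank at most two \cite{Bas}. We use this in the following form. If $m\ge2$ and the row $(a_1,\dots,a_m,b)$ is unimodular, then so is some row $(a_i+bc_i)_{i\le m}$. Moreover, elementary operations take any unimodular row of length at least three to $(1,0,\dots,0)$.

\begin{lem}\label{lem:cancel}
Let $\pi$ be finite, and let $E$ be a based $\Z[\pi]$-complex in positive degrees such that $H_1(E)$ is generated by $\delta$ elements. If $\rank E_1\ge\delta+3$, then $E$ is simple homotopy equivalent to a complex with one generator fewer in each of the degrees $1$ and $2$, and the same ranks otherwise.
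\end{lem}

\begin{proof}
First let $h_1,\dots,h_m$, $m\ge3$, generate a cyclic right module with generator $g$. Write $h_i=ga_i$ and $g=\sum h_iv_i$. The element $b:=1-\sum a_iv_i$ satisfies $gb=0$, and $(a_1,\dots,a_m,b)$ is unimodular. Replacing $a_i$ by $a_i+bc_i$, we may assume that $(a_i)$ is unimodular. Hence elementary operations take $(h_i)$ to $(g,0,\dots,0)$.

Now let $g_1,\dots,g_\delta$ generate $H:=H_1(E)$, and let $h_1,\dots,h_m$ be the classes of the basis of $E_1$. The first paragraph, applied to $H/\langle g_2,\dots,g_\delta\rangle$, lets us arrange that $h_1,g_2,\dots,g_\delta$ generate $H$. Repeat the argument with $H/\langle h_1\rangle$ and $h_2,\dots,h_m$, and so on. In the end $h_1,\dots,h_\delta$ generate $H$, and further elementary operations give $h_i=0$ for $i>\delta$.

At least three basis vectors of $E_1$ are now boundaries. So $\rank E_2\ge3$, and the last row of $\partial\colon E_2\to E_1$ is unimodular. Bring this row to the form $(1,0,\dots,0)$ and cancel the corresponding pair.
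\end{proof}

\section{The proof of Theorem \ref{thm:main} and its consequences}\label{sec:main}
We construct a Floer complex that decides whether two homomorphisms out of $R[\Gamma]$ are equal. We then show that its differential involves the first homomorphism only through its values on $G$ and on the $u_c$.

\subsection{The geometric construction}
After a translation, we may assume that $L$ is cylindrical in $\{t\ge-3\}$. Fix a Weinstein neighbourhood of $L$ which, in this region, is given by \eqref{eq:graph} in a standard neighbourhood $J^1\Lambda$.

\subsubsection{A push-off that turns back}
Choose a Morse function $f\colon L\to\R$ as follows. It satisfies $f\le1$ on $\{t\le0\}$ and $f=r$ on $\{-3\le t\le0\}$. On $\{r\ge1\}$ it is given by
\[f(r,q)=\beta(r)+\chi(r)h(q).\]
Here $\beta(r)=r$ near $r=1$, we have $\beta'=-1$ for $r\ge3$, and the only critical point of $\beta$ is a non-degenerate maximum at $r=2$. The function $\chi$ is supported in $(1,3)$ and equals one near $r=2$. Finally, $h\ge0$ is a small Morse function on $\Lambda$ that vanishes exactly at the base points.

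The critical points in $\{r\ge1\}$ are the points $(2,q)$ with $dh(q)=0$. The lowest of them are $p_i:=(2,x_i)$, and these have index one. Let $CM$ be the subcomplex of the Morse complex generated by the critical points below the $p_i$. It is a Morse complex of the compact part of $L$.

Use a generic metric that is a product on the end. One descending flow line from $p_i$ then escapes to infinity, while the other enters the compact part through $x_i$. For a suitable orientation of $p_i$, the cycle $\partial p_i\in CM$ therefore represents the point $x_i$.

Let $L_0:=L$, and let $L_1$ be the graph of $\epsilon\,df$ for a small $\epsilon>0$. Floer's computation \cite{Flo} identifies the rigid strips with the rigid negative gradient lines of $f$, exactly as in \cite[Proposition 3.3]{DRG}. The sign of $df(\partial_t)$ at infinity plays no role in it. Both sides of a strip follow the gradient line, so a line of class $g$ ending at $q$ contributes $\pm gqg^{-1}$. The action of an intersection point is the value of $\epsilon f$.

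\subsubsection{Stretching and wrapping}
We perform two compactly supported Hamiltonian isotopies.

First, for $\lambda$ increasing from $1$, replace $f$ by the function that equals $f$ on $\{r\le1\}$, equals $r$ on $\{1\le r\le\lambda\}$, and equals $\lambda f(r/\lambda,q)$ on $\{r\ge\lambda\}$. This translates the upper part of $L_1$ in the $t$-direction. The action of the $p_i$ becomes $\epsilon\lambda\beta(2)$, and the order of all the actions is preserved.

Second, wrap $L_0$ as in \cite[Section 3.1]{DRG}, by the flow
\[(t,p,z)\mapsto(t,p,z+s\rho(t)),\qquad s\in[0,\sigma].\]
Here $\rho=-1$ for $t\le-1$, $\rho'>0$ on $(-1,0)$, and $\rho=0$ for $t\ge0$. Take $\sigma$ so large that, at time $\sigma$, all values of $z$ on $L_0\cap\{t\le-1\}$ are smaller than all values of $z$ on $L_1\cap\{t\le-1\}$. The resulting intersections are transverse by \cite[Proposition 3.2]{DRG}.

During the second isotopy, the actions of the intersection points in $\{t\le0\}$ are bounded independently of $\lambda$. The other intersection points and their actions do not change. For large $\lambda$, Lemma \ref{lem:cont} therefore applies to both isotopies.

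From now on $(L_0,L_1)$ denotes the final pair, and $C\subset CF(L_0,L_1)$ is the subcomplex below the $p_i$. We have obtained a homotopy equivalence
\begin{equation}\label{eq:equiv}
CM\simeq C\quad\text{that preserves the classes }[\partial p_i].
\end{equation}

\subsection{Comparing two homomorphisms}
Given ring homomorphisms $\phi_0,\phi_1\colon R[\Gamma]\to T$, regard $T$ as a bimodule via $a\cdot y\cdot b=\phi_0(a)y\phi_1(b)$. A \emph{normalised cocycle} for $(\phi_0,\phi_1)$ is a bimodule map $\xi\colon C\to T$ that vanishes on the boundaries of $C$ and satisfies $\xi(\partial p_i)=1$ for all $i$.

\begin{lem}\label{lem:cocycle}
A normalised cocycle exists if and only if $\phi_0=\phi_1$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv} we may replace $C$ by $CM$. Only the part of $\xi$ in Morse degree zero then matters. Cocycles of degree zero are the flat sections of the local system on $L$ with fibre $T$ at the base points and parallel transport $y\mapsto\phi_0(g)y\phi_1(g)^{-1}$. The value of the section at $x_i$ is $\xi(\partial p_i)$.

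A flat section equal to $1$ at every base point exists precisely when $\phi_0(g)=\phi_1(g)$ for all paths $g$ between base points. These paths generate $\Gamma$.
\end{proof}

\subsection{Stretching the neck (the proof of Theorem \ref{thm:main})}
In $\{-3\le t\le-1\}$ the fillings $L_i$ are cylinders over translates $\Lambda_i$ of $\Lambda$. Since $\Lambda_0$ lies entirely below $\Lambda_1$,
\begin{equation}\label{eq:oneway}
\text{there is no Reeb chord from $\Lambda_1$ to $\Lambda_0$.}
\end{equation}
We make $\Lambda_0\cup\Lambda_1$ chord-generic by a small Hamiltonian perturbation of $L_1$ that is supported in $\{t<-1\}$ and cylindrical near $t=-2$. All intersection points lie in $\{t>-1\}$, and we choose their paths to the base points in this region.

The completion of $L_0\cap\{t\le-2\}$ is a translate of $L$. Fix a generic almost complex structure, and paths in $\Lambda$ from the endpoints of the chords to the base points. Put
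\[u_c:=\sum_w\pm[\partial w]\in R[\Gamma].\]
The sum runs over the finitely many rigid discs $w$ with boundary on this filling and a single puncture, which is positive and asymptotic to $c$. The boundary is traversed in the same sense as the $L_0$-side of a strip. The dimension formula gives $u_c=0$ unless $c\in\Q_0(\Lambda)$. Let $B\subset R[\Gamma]$ be the subring generated by $G$ and the $u_c$.

\begin{prop}\label{prop:neck}
If the neck along $\{t=-2\}$ is sufficiently long, then for every intersection point $p$, the element $\partial p$ is a sum of terms $b\,q\,a$ with $b\in B$, $q\in L_0\cap L_1$ and $a\in R[\Gamma]$.
\end{prop}

\begin{proof}
We use SFT compactness \cite{BEHWZ}, transversality and gluing in the form employed for concatenations in \cite[Section 5]{CDGG}. When $R=\Z$, signs are as in \cite{Kar}.

As the neck is stretched, rigid strips converge to buildings with a bottom level, cylindrical middle levels, and a top level. All corners lie in the top level. There are no periodic Reeb orbits, so the levels are joined along Reeb chords only.

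Consider a connected piece of the part of such a building below the top level. It is a disc without corners, all of whose punctures are positive. If its boundary met both $L_0$ and $L_1$, it would have a puncture at a chord from $\Lambda_0$ to $\Lambda_1$ and another at a chord from $\Lambda_1$ to $\Lambda_0$. This contradicts \eqref{eq:oneway}, so its boundary lies on a single $L_i$.

The other side of the strip is connected, and so it lies behind just one puncture of the piece. Behind any further puncture there would be a component of the top level with boundary on $L_i$, no corners, and only negative punctures. Exactness and Stokes' theorem exclude such a component. Hence the piece has a single puncture, and each of its components has exactly one positive puncture.

For generic data, strips in the top level and non-trivial components in the middle levels have index at least one. Discs in the bottom level have index at least zero. The total index is one. The building therefore consists of one rigid strip in the top level, whose negative punctures are capped by rigid discs in the bottom level. By gluing, such buildings correspond bijectively to the rigid strips for a long neck. The sign of a glued strip is the product of the signs of the discs and a sign depending only on the top component.

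Fix a top component, and let $c_1,\dots,c_m$ be its punctures on the $L_0$-side. The arcs between them lie in the completion of $L_0\cap\{t\ge-2\}$, which is a collar $\R\times\Lambda$. Their classes $g_0,\dots,g_m$ therefore belong to $G$. Summing over all ways of capping, we find that the left coefficient is
\[\pm g_0u_{c_1}g_1\cdots u_{c_m}g_m\in B.\qedhere\]
\end{proof}

To prove Theorem \ref{thm:main}, let $\phi_0$ and $\phi_1$ agree on $G$ and on the $u_c$, and hence on $B$. By Lemma \ref{lem:cocycle} there is a normalised cocycle for $(\phi_1,\phi_1)$. By Proposition \ref{prop:neck}, the same values on the generators define a normalised cocycle for $(\phi_0,\phi_1)$. A second application of Lemma \ref{lem:cocycle} gives $\phi_0=\phi_1$. \qed

\subsection{The proof of Corollary \ref{cor:main}}
A homomorphism $\Gamma\to T^\times$ extends to $R[\Gamma]$. Once its restriction to $G$ is fixed, it is determined by its values on the $u_c$. This proves (i).

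Under the assumptions of (ii), \cite[Theorem 1.1(i)]{DRG} states that the Morse complex of $L$ is simple homotopy equivalent to a complex with basis $\Q_{n-j}(\Lambda)$ in degree $j$. By Theorem \ref{thm:main}, this complex has at least $e(L)$ generators in degree $n$. This proves (ii).

For (iii), let $E$ be the dual complex, with basis $\Q_{j-1}(\Lambda)$ in degree $j$. By Poincar\'e duality it computes $H_\bullet(L,\Lambda;\Z[\pi])$. This homology vanishes in degrees at most zero, and
\[H_1(E)=\ker(\Z[\pi/G]\to\Z)\]
is a quotient of the augmentation ideal. Fold $E$ into positive degrees, which does not decrease $\rank E_1$. Lemma \ref{lem:cancel} can now be applied at least $e(L)-\delta(\pi)-2$ times. Dualising back and using Fact \ref{fact:damian} gives the inequality. \qed

\section{The proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Here $G=\Gamma$, so $e(W)=0$ and $\rMorse(W)=\sMorse(W)$. We realise the handles of index at least four by ambient surgery. The others are treated all at once, by turning the critical points of a stabilised function into Reeb chords.

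\subsection{A decomposition of the manifold}

\begin{prop}\label{prop:decomp}
The manifold $W$ is obtained from $U\times D^4$ by attaching some number $\nu$ of handles with indices in $[4,n-1]$, where $U$ is a connected $(n-3)$-dimensional handlebody with indices at most three.

Moreover, let $\widehat U$ be $U$ with an infinite collar attached, and let $f_0\ge0$ be an exhausting Morse function inducing its handle decomposition. There is a Morse function $F$ on $\widehat U\times\R^3$ that equals $F_0:=f_0(x)-|y|^2$ outside a compact set and has exactly $\sMorse(W)-\nu$ critical points.
\end{prop}

\begin{proof}
Take a complex $E$ of least rank as in Fact \ref{fact:damian}. The pair $(W,\partial W)$ is $1$-connected, so $W$ is built from a collar of $\partial W$ by handles of index at least two \cite{Wal}. In particular, the cohomology of $E$ vanishes in degrees at least $n$. By folding, we may assume that $E$ lies in degrees $[0,n-1]$.

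Apply Lemma \ref{lem:handles} to $(W,\partial W)$ and the dual of $E$, and turn the resulting decomposition upside down. There are now $\rank E_j$ handles of each index $j\ge4$. The handles of index at most three form a submanifold $W_3$ with $\pi_1(W_3)=\pi_1(W)$, whose complex is simple homotopy equivalent to $E_{\le3}$.

We show that $W_3\cong U\times D^4$ by induction over its handles. Suppose that a handle of index $j\le3$ is attached to $U'\times D^4$, where $\dim U'=n-3\ge6$. The inclusion $\partial U'\to\partial(U'\times D^4)$ is $2$-connected. By general position, the attaching sphere is isotopic to a sphere embedded in $\partial U'$. Its normal bundle there has rank $n-3-j\ge j$, so the framing is the stabilisation of a framing in $\partial U'$. Hence the handle is the product of $D^4$ with a handle attached to $U'$.

The level set $\{F_0=-1\}\cong\widehat U\times S^2$ has the same fundamental group as $\widehat U\times\R^3$. The critical points of $F_0$ lie above this level and have indices in $[3,6]$. Their complex is that of $W_3$, shifted by three. Since $6\le n-3$, the last assertion of Lemma \ref{lem:handles} applies to the shift of $E_{\le3}$. Births, slides and cancellations are realised by compactly supported changes of the function and its gradient-like vector field. The result is a function $F$ with $\rank E_{\le3}$ critical points.
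\end{proof}

\subsection{Changing the polarisation}\label{sec:swap}

\begin{prop}\label{prop:double}
Put $V:=\widehat U\times\R^3$. There is a Legendrian submanifold of $J^1V$ whose Reeb chords are transverse and correspond bijectively to the critical points of $F$. It has a filling diffeomorphic to $U\times D^4$ whose projection to $V$ is a homotopy equivalence.
\end{prop}

\begin{proof}
For a small $\epsilon>0$, put
\[\Phi(x,y):=1-\epsilon f_0(x)-|y|^2.\]
All critical values of $\Phi$ are close to $1$. Choose $\psi\colon[0,\infty)\to[0,\infty)$, smooth with $\psi'>0$ on $(0,\infty)$, such that $\psi(s)=s^{3/2}$ near zero and $\psi(s)=s$ for $s\ge1/2$. The front
\[z=\pm\tfrac12\psi(\Phi)\quad\text{over }\{\Phi\ge0\}\]
defines a closed Legendrian submanifold with a cusp edge over $\{\Phi=0\}$.

To fill it, take a smooth function $a(r)\ge0$ with $a>1$ for small $r$, with $a'<0$ wherever $a>0$, and with $a=0$ for large $r$. The functions $\pm\frac12r\psi(\Phi-a(r))$ define an exact Lagrangian immersion by \eqref{eq:graph}. It is an embedding, since the $r$-derivatives of the two functions have opposite signs away from the cusp edge. Its primitive vanishes on the cylindrical end.

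This filling is parametrised by $\{(r,x,y,w):a(r)=\Phi-w^2\}$. Its compact part is therefore diffeomorphic to $\{w^2\le\Phi\}\cong U\times D^4$.

It remains to change the chords by a Legendrian isotopy. Let $v$ be the momentum dual to $y$. Over $\{\Phi>1/2\}$, the two sheets project to
\[\operatorname{graph}(\mp\tfrac\epsilon2df_0)\times\{v=\mp y\}\subset T^*\widehat U\times T^*\R^3.\]
In the Darboux coordinates $(y',v'):=(v,-y)$, the plane $\{v=\mp y\}$ becomes $\{v'=\pm y'\}$. With respect to the base coordinates $(x,y')$, the sheets are therefore the graphs of
\[\mp\tfrac12\,d\big(\epsilon f_0(x)-|y'|^2\big)=\mp\tfrac12\,d\big(\epsilon F_0(x,y'/\sqrt\epsilon)\big).\]
Note that $f_0$ and the quadratic term now have opposite signs, whereas they have equal signs in $\Phi$.

Replace $F_0$ in this formula by $(1-s)F_0+sF$, for $s\in[0,1]$. Each sheet undergoes an exact Lagrangian isotopy. On its support, $x$ stays in a fixed compact set, while $y'$ and $v'$ are $O(\sqrt\epsilon)$. Hence $\Phi=1-O(\epsilon)$ there, and the isotopy stays away from the rest of the Lagrangian projection.

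The Legendrian lifts are unchanged outside the support. On the support they satisfy $z=\pm\frac12+O(\epsilon)$, so they remain disjoint. We have thus constructed a Legendrian isotopy. At $s=1$, the double points of the projection are the critical points of $\epsilon F(x,y'/\sqrt\epsilon)$.
\end{proof}

\subsection{Attaching the remaining handles}
The manifold $V$ has an exhausting Morse function with indices at most three. After adding an exact form to the Liouville form, $T^*V$ becomes a Weinstein manifold with the same indices. Such a change induces a strict contactomorphism of the contactisations. Proposition \ref{prop:double} thus provides a filling $L$ with the property that
\begin{equation}\label{eq:he}
\text{$P$ is subcritical and $L\to P$ is a homotopy equivalence.}
\end{equation}
We attach the $\nu$ remaining handles one at a time, preserving \eqref{eq:he} and creating one chord for each.

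Let $S\subset\Lambda$ be the framed attaching sphere of the next handle, of index $j\le n-1$. Take a Weinstein subdomain $P_0\subset P$ that contains the projection of $L$ and has completion $P$. The pair $(P_0,\partial P_0)$ is $n$-connected, so $S$ is homotopic in $P_0$ to an embedded sphere $S'\subset\partial P_0$. Transport $\tau_S$ along this homotopy.

The normal bundle of $S'$ in $\partial P_0$ is stably trivial and has rank $2n-j>j$. It therefore has a framing for which the standard frame of the handle $D^j\times D^{2n-j}$ is homotopic to the real frame underlying $\tau_S$. Use this frame to extend the almost complex structure over the handle, and apply Fact \ref{fact:h}(ii).

In the resulting Weinstein manifold, $S$ bounds a disc that passes once over the new handle and over which $\tau_S$ extends. Facts \ref{fact:h}(i) and \ref{fact:surgery} attach the required handle to $L$ and create exactly one chord. The core of the new handle of $L$ follows this disc, so \eqref{eq:he} still holds.

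In the end $L\cong W$ and $|\Q(\Lambda)|=\sMorse(W)$. By \eqref{eq:he} we have $H_2(\R\times P\times\R,L)=0$, so the Maslov class vanishes.

Finally, suppose that $W$ is orientable and that $TW\otimes\C$ is trivial. By \eqref{eq:he} the bundle $TP\oplus\C$ is trivial, and for dimension reasons so is $TP$. A trivialisation of $TP$ and an orientation of $L$ give a phase function $L\to U(1)$. Using \eqref{eq:he} again, multiply one vector of the trivialisation by a map $P\to U(1)$ so as to make the phase null-homotopic. Fact \ref{fact:h}(iii) now transfers $\Lambda$ and $L$ to the standard contact space and its symplectisation. The chords are unchanged, and the Maslov class vanishes by the choice of trivialisation. \qed

\section{Examples of exact Lagrangian fillings}\label{sec:examples}

\subsection{Homology balls (the proofs of Theorem \ref{thm:gap} and Corollary \ref{cor:morse})}
Let $A=\langle s,t\mid(st)^2=s^3=t^5\rangle$ be the binary icosahedral group, which is perfect of order $120$, and put $\pi:=A^k$. Let $E$ be the complex with ranks $1,2,2$ in degrees $0,1,2$ given by Lemma \ref{lem:power}.

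\begin{lem}
There is a finite $3$-complex $X$, with one $0$-cell and fundamental group $\pi$, and a simple homotopy equivalence $C_\bullet(\widetilde X)\to E$ that is the identity in degree zero.
\end{lem}

\begin{proof}
Let $Y$ be a presentation complex for $\pi$. The identity in degree zero extends to a chain map $C_\bullet(\widetilde Y)\to E$. After wedging $Y$ with $2$-spheres, we may assume that this map is surjective on $H_2$. Its mapping cone then has homology only in the top degree. This homology is the kernel of $\pi_2(Y)=H_2(\widetilde Y)\to H_2(E)$, which is therefore stably free.

Wedge on further spheres, mapped to zero, to make the kernel free, and attach $3$-cells along a basis. This gives a homotopy equivalence. If enough spheres were added, a change of this basis by a suitable invertible matrix makes the torsion vanish.
\end{proof}

The complex $E\otimes_{\Z[\pi]}\Z$ has $H_0=\Z$, $H_1=0$ and Euler characteristic one. Hence $X$ is acyclic. For $n\ge7$, thicken $X$ to a parallelisable $(n+1)$-dimensional handlebody $N_k$ with one handle for each cell. It is a homology ball, $\pi_1(\partial N_k)\to\pi_1(N_k)$ is an isomorphism, and
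\[\sMorse(N_k)\le5,\qquad\Morse(N_k)\ge d(\pi)\ge\log_{120}k.\]
The last inequality holds because $\pi$ has at least $k$ homomorphisms to $A$. Theorem \ref{thm:sharp} applied to $N_k$ proves Corollary \ref{cor:morse}.

Let $L_k$ be the double of $N_k$ with the interior of its top handle removed. It is a parallelisable homology ball with boundary $S^n$ and fundamental group $\pi$. Write $C:=C_\bullet(\widetilde X)$. The handle complex of $L_k$ consists of $C$, in degrees $[0,3]$, and the dual of $C/C_0$, in degrees $[n-2,n]$. Since $n\ge7$, it is their direct sum. Thus
\[\sMorse(L_k)\le5+4=9.\]

By \cite[Corollary 4.5]{EGL}, a compact connected manifold of dimension at least three, with non-empty boundary and trivial complexified tangent bundle, has an exact Lagrangian embedding with Legendrian boundary in the standard ball. We may assume that the completion of such an embedding of $L_k$ misses a closed ray from the origin. The complement of this ray is the symplectisation of $\R^{2n+1}$. This proves part (ii) of Theorem \ref{thm:gap}.

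Finally, $A$ surjects onto $A_5\cong SL_2(\F_4)$. The $k$ projections therefore give $k$ distinct homomorphisms from $\pi$ to the units of the $\Z_2$-algebra $M_2(\F_4)$, which has $2^8$ elements. Here $G$ is trivial, so Corollary \ref{cor:main}(i) gives $k\le2^{8|\Q_0(\Lambda)|}$. \qed

\subsection{Fillings with few chords of degree zero (the proof of Theorem \ref{thm:zero})}

\subsubsection{A local modification}
Consider the Legendrian curve in $J^1\R$ with generating family $\eta^4/8-3\eta^2/4-s\eta$, where $s$ is the base coordinate. Its front has three branches: $z_1$ over $(-\infty,1]$, $z_2$ over $[-1,1]$, and $z_3$ over $[-1,\infty)$. Their Maslov potentials are $0,1,0$. Over $(-1,1)$ we have $z_1'>z_2'>z_3'$, the branch $z_2$ is the highest, and $z_1-z_3$ has the sign of $s$.

Let $z_0$, defined over $[1,\infty)$, be the tangent ray at the right cusp. Both $z_0-z_3$ and its derivative are positive. Subtracting one smooth function from all the $z_i$, we arrange that $z_1=0$ for $s\le3/4$.

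Let $\Sigma$ be a Legendrian submanifold. Let $\varphi\colon\Sigma\to\R$ be a Morse function with regular values $-1,0,1$, such that $\{\varphi\ge-1\}$ contains no endpoint of a chord. For small $\epsilon>0$, denote by $\Sigma(\varphi)$ the Legendrian submanifold of a standard neighbourhood $J^1\Sigma$ whose front has the branches $\epsilon z_i\circ\varphi$, $i=1,2,3$.

The chords of $\Sigma(\varphi)$ are those of $\Sigma$, together with three for each critical point of $\varphi$ in $\{|\varphi|<1\}$. The degree of a new chord is the potential of its upper branch, minus that of its lower branch, plus the Morse index of their height difference, minus one. If there are no such critical points, pulling back a Reidemeister move by $\varphi$ gives a Legendrian isotopy from $\Sigma$ to $\Sigma(\varphi)$.

\subsubsection{The generators}
Put $d:=d(\pi)$. Start with the standard sphere $\Sigma_0\subset\R^{2n+1}$, which bounds a disc and has one chord, of degree $n$. Choose $\varphi$ so that $\{\varphi\ge-1\}$ consists of $d$ balls, each containing a single critical point, namely a maximum with value $2$. The sphere $\Sigma_1:=\Sigma_0(\varphi)$ is Legendrian isotopic to $\Sigma_0$. Its cusp edges $S_1,\dots,S_d$ over $\{\varphi=1\}$ bound disjoint discs $\Delta_i\subset\Sigma_1$, formed by the second and third branches.

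The graph of $\epsilon z_0\circ\varphi$ over $\{\varphi\ge1\}$ provides Legendrian surgery discs $D_i$ for the $S_i$. There is exactly one chord with an endpoint on $D_i$. It comes from the third branch, and the height difference has a maximum there. A surgery on $D_i$ replaces the disc by two sheets continuing the first and second branches. It therefore creates three chords, of degrees
\begin{equation}\label{eq:degrees}
0,\quad n-1,\quad n.
\end{equation}
We postpone these surgeries until the end.

For each $i$, attach a $1$-handle joining $\Delta_i$ to the complement of all the discs $\Delta_1,\dots,\Delta_d$. By Fact \ref{fact:h}(i), the framed isotropic arcs can be chosen so that the Maslov class of the filling vanishes and their projections miss those of the $D_i$. The new chords have degree $n-1$. The resulting $\Sigma_2$ is filled by a boundary connected sum of $d$ copies of $S^1\times D^n$.

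\subsubsection{The relations}
In a cotangent neighbourhood of $\Sigma_2$, the projection of $D_i$ leaves the zero section in a direction whose vertical part is conormal to $S_i$. This coorients $S_i$. Choose free generators of $\pi_1(\Sigma_2)$ dual to these cooriented spheres.

Since $\pi$ is finite, it has a finite presentation on these generators whose relators are positive words. Represent the relators by disjoint embedded loops $\gamma_j\subset\Sigma_2$ that cross the $S_i$ only positively. Choose them to avoid the endpoints of all chords, including the chords ending on the $D_i$.

Take thin tubes $S^1\times D^{n-1}\ni(\vartheta,y)$ around the $\gamma_j$, in which the $S_i$ are slices cooriented by $d\vartheta$. On each tube put
\[\varphi(\vartheta,y):=b(\vartheta)-4|y|^2,\]
and extend $\varphi$ by values less than $-1$. The function $b$ has just two critical points, a maximum with value $2$ and a minimum with value $1/2$. We choose it so that $b<3/4$ and $b'>0$ at all crossings with the $S_i$. Put $\Sigma_3:=\Sigma_2(\varphi)$. Each tube contains one critical point in $\{|\varphi|<1\}$, of index $n-1$. It gives chords of degrees $1$, $n-1$ and $n-2$.

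There is an exact cobordism from $\Sigma_2$ to $\Sigma_3$ with one $(n-1)$-handle for each tube. Indeed, if the minimum of $b$ is raised to $3/2$, then $\Sigma_2(\varphi)$ is Legendrian isotopic to $\Sigma_2$. Now lower the minimum through a family $\varphi_r$ that varies slowly with $\log r$, crossing the level $1$ with non-zero speed. Apply \eqref{eq:graph} to the functions $\epsilon r\,z_i\circ\varphi_r$.

Double points of this cobordism could occur only over critical points of $\varphi_r$ with value in $[1/2,1)$. There $(z_2-z_1)\circ\varphi_r$ is positive and non-decreasing in $r$, while the other two differences are bounded below by a positive constant and vary slowly. So the cobordism is embedded. The third branch over $\gamma_j$ persists throughout. It ends in a loop $\gamma_j'\subset\Sigma_3$ that is homotopic to $\gamma_j$ in the filling.

We claim that the $D_i$ are still surgery discs, and that for small $\epsilon$ no new chord has an endpoint on them. Since $\varphi<3/4$ along $S_i$, the first branch agrees with $\Sigma_2$ near $S_i$. On the other two branches, the covectors near $S_i$ are negative multiples of
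\[d\varphi=b'\,d\vartheta-8y\cdot dy,\qquad b'>0.\]
If their projections met that of $D_i$ for a sequence $\epsilon\to0$, a subsequence of the intersection points would converge to a point of $S_i$. At this point $-d\varphi$ would be a positive multiple of $d\vartheta$, which is impossible. This proves the claim.

The manifold $\Sigma_3$ is the connected sum of $\Sigma_2$ with one copy of $S^1\times S^{n-1}$ for each tube. The sums are taken away from the $S_i$, and $\gamma_j'$ is the circle factor of the corresponding summand. Attach $2$-handles along small perturbations of the $\gamma_j'$, with framings over which the spin structure extends. The isotropic discs exist by Fact \ref{fact:h}(i), since the Maslov class vanishes, and their projections miss those of the $D_i$. The new chords have degree $n-2$. Each summand has become a sphere, and the filling now has fundamental group $\pi$.

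Finally, perform the surgeries on the $D_i$, and perturb the result to be chord-generic. The Legendrian submanifold $\Lambda$ obtained is simply connected. As $n\ge4$, handles of index $n-1$ and $n$ affect neither the fundamental group of the filling, nor its being spin, nor the vanishing of its Maslov class. The only chords of degree zero are the $d$ chords from \eqref{eq:degrees}. This proves the first assertion of Theorem \ref{thm:zero}.

\subsubsection{Groups for which the bound is attained}
Fix $d\ge2$, and let $A$ be the simple group $GL_m(\F_2)$ with $m$ large. We have $|A|>2^{m^2-2}$. The probability that two elements generate $A$ tends to one as $m\to\infty$ \cite{KL}. For large $m$, the number of surjections from the free group of rank $d$ onto $A$ is therefore at least
\[\tfrac12|A|^d>2^{m^2(d-1)}.\]
Let $\pi$ be the quotient of the free group by the intersection of their kernels. It is a subdirect product of copies of a non-abelian simple group, so $\pi\cong A^k$, and $k\ge2$. We have $d(\pi)\le d$, and $\delta(\pi)\le2$ by Lemma \ref{lem:power}.

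By construction, $\Z[\pi]$ has more than $|M_m(\F_2)|^{d-1}$ homomorphisms to $M_m(\F_2)$. For the filling constructed above $G$ is trivial, so a determining family has at least $d$ elements. Hence
\[d\le e(L)\le|\Q_0(\Lambda)|=d(\pi)\le d.\]
This completes the proof of Theorem \ref{thm:zero}. \qed

\end{document}
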